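# A Tight Finite-Sample Analysis of Learning Stationary Equilibria in General-Sum Stochastic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many samples $n$ players need to learn a stationary coarse correlated equilibrium (CCE) of a discounted general-sum stochastic game with state space $\mathcal S$. Existing bounds are exponential in $n$. For a fixed discount factor and a fixed number of actions per player, we show that $\tilde{\mathcal O}(n^2)\,|\mathcal S|^{\mathcal O(1/\epsilon^2)}$ samples suffice for accuracy $\epsilon$. We also show that $|\mathcal S|^{\Omega(1/\epsilon^2)}$ samples are necessary once there are enough players and states. The curse of multiple agents can therefore be broken at every fixed accuracy, but no algorithm is polynomial in both $n$ and $1/\epsilon$, even with six states. In addition, we give payoff-based, symmetric dynamics that use a public random signal and one public bit per epoch. They reach a stationary $\epsilon$-CCE of any such game in time polynomial in $n$ when the other parameters are fixed. Both upper bounds rest on a change of measure: myopic learners who add noise to their payoffs are statistically close to far-sighted learners, by a bound that does not depend on $n$.

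## 1 Introduction

In multi-agent reinforcement learning (MARL), agents learn side by side, each from its own rewards. A basic task for theory is to say when they reach an equilibrium and how many samples this takes. In a discounted stochastic game (Shapley, 1953), the natural target is a *stationary* policy, which depends only on the current state.

Much is known for two-player zero-sum games. Chen et al. (2023) gave payoff-based independent dynamics with finite-sample guarantees up to a smoothing bias. Polynomial bounds without that bias are now available (Cai et al., 2023; Chen et al., 2024; Zhang, 2026). Chen et al. (2023) close by asking what can be done beyond the zero-sum case.

There, Nash equilibria need exponentially many samples in $n$, even with one state (Rubinstein, 2016). The usual remedy is to ask for a CCE. Polynomially many samples then suffice if there is one state, or if the policy may depend on time or history (Jin et al., 2021; Daskalakis et al., 2023). For stationary policies, however, known bounds scale with the number of joint actions. Computing a stationary CCE is PPAD-hard (Daskalakis et al., 2023), but this does not limit the number of samples, nor does it cover games with few states.

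This paper determines the sample complexity of stationary CCE up to a constant in the exponent. The table gives the picture for two actions per player and a fixed discount factor.

| Target | Samples | Source |
|---|---|---|
| Nash equilibrium, one state, small constant $\epsilon$ | $2^{\Omega(n)}$ | Rubinstein (2016) |
| Nonstationary Markov CCE | $\mathrm{poly}(n,\lvert\mathcal S\rvert,1/\epsilon)$ | Daskalakis et al. (2023) |
| Stationary equilibrium | $2^n\,\mathrm{poly}(n,\lvert\mathcal S\rvert,1/\epsilon)$ | Subramanian et al. (2021) |
| Stationary CCE, upper bound | $\tilde{\mathcal O}(n^2)\,\lvert\mathcal S\rvert^{\mathcal O(1/\epsilon^2)}$ | Theorem 3.4 |
| Stationary CCE, lower bound | $\lvert\mathcal S\rvert^{\Omega(1/\epsilon^2)}$ | Theorem 3.5 |

### 1.1 Contributions

#### 1.1.1 Learning in General-Sum Markov Games

**Algorithm Design.** Our building block is a smoothed best-response rule in which each player ignores the future and adds a private coin toss to its payoff. The players use this rule to generate candidate policies. In our first algorithm, each player tests a candidate from its own observations and may object to it. In our second, a coordinator reweights the recorded play.

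**Finite-Sample Analysis.** The first algorithm stops at a stationary $\epsilon$-CCE after a number of samples polynomial in $n$, with the other parameters fixed. It also runs along a single trajectory. The second algorithm is polynomial in both $n$ and $|\mathcal S|$ at every fixed accuracy. To our knowledge, these are the first guarantees for stationary equilibria of arbitrary general-sum stochastic games that are not exponential in $n$.

#### 1.1.2 Limits of Learning

We prove that the exponent $1/\epsilon^2$ is optimal, and that six states already force $2^{\Omega(n)}$ samples at accuracy of order $1/n$. These bounds are unconditional. They hold for centralized algorithms that know the transition probabilities, and for games that mix rapidly under every policy. Hence no learning dynamics can extend the fully polynomial guarantees of the two-player zero-sum theory to general-sum games with stationary policies.

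### 1.2 Challenges & Our Techniques

**Unknown Continuation Values.** If the equilibrium values were known, no-regret learning at each state would finish the job. But they have $n|\mathcal S|$ coordinates, and no contraction leads to them. We avoid searching for them. The next state carries at most $\log|\mathcal S|$ nats of information about the joint action, so most players have little influence on it. Their continuation terms are small enough to be mistaken for noise.

**Circular Dependence.** The values determine the play, and the play determines the values. We apply Brouwer's theorem to the *law* of the learning process. The fixed point appears only in the analysis.

**Making Many Players Far-Sighted.** A matching lower bound must use up the information budget. With a Hadamard matrix, one random sign gives each of $m$ players an influence of order $1/\sqrt m$. A state that records $\log|\mathcal S|$ signs can thus give incentives of size $\epsilon$ to about $\log|\mathcal S|/\epsilon^2$ players.

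**States as Memory.** A policy could use those signs as a clock and imitate an easy nonstationary equilibrium. We prevent this with a hierarchy of states that doubles the number of active players at each level, while keeping their actions dominant.

### 1.3 Related Work

**Sample-Efficient MARL.** V-learning and its relatives learn history-dependent CCE with polynomially many samples (Jin et al., 2021; Song et al., 2022; Mao and Başar, 2023). Later algorithms return Markov policies that depend on time (Li et al., 2022; Daskalakis et al., 2023; Cui et al., 2023; Wang et al., 2023). Independent learning in discounted games is also studied by Yorulmaz et al. (2026) and, for zero-sum and identical-interest games, by Donmez et al. (2026).

**Hardness of Equilibria.** The computational complexity of stationary equilibria is studied by Daskalakis et al. (2023), Jin et al. (2023) and Farina et al. (2026). Foster et al. (2023) prove lower bounds for a different target, mixtures of few product policies. Our lower bound reduces from the fixed-point problem of Rubinstein (2016), which builds on Hirsch et al. (1989) and Babichenko (2016). Encoding a fixed point through imitating players and threshold bits is standard (McLennan and Tourky, 2005; Daskalakis et al., 2009). What is new is how these bits are carried by the transitions of a small state space.

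**Learning in Games with Many Players.** The fact that few players can influence a public signal goes back to Fudenberg et al. (1998) and Al-Najjar and Smorodinsky (2000). Sugaya and Wolitzky (2022) use an information-theoretic version in repeated games. Kearns et al. (2014) add noise to no-regret learners in order to obtain privacy. Our propose-and-test loop follows regret testing (Foster and Young, 2006), and single-bit signals are used by Kiremitci et al. (2026). We have not seen the change of measure in Theorem 2.2 elsewhere.

## 2 Independent Learning at a Single State

An $n$-player Markov game consists of:

- a finite state space $\mathcal S$ with $|\mathcal S|\ge2$;
- action sets $\mathcal A^i$ of size at most $A$, where $A\ge 2$, and their product $\mathcal A$;
- transition probabilities $p(\cdot\mid s,a)$ and rewards $\mathcal R^i(s,a)\in[0,1]$;
- a discount factor $\gamma\in(0,1)$.

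Let $H=1/(1-\gamma)$ and $\mathcal V=[0,H]^{\mathcal S}$. For $v^i\in\mathcal V$, define
$$\mathcal T^i(v^i)(s,a)=\mathcal R^i(s,a)+\gamma\sum_{s'}p(s'\mid s,a)v^i(s')\in[0,H].$$
A distribution written in place of an action denotes an expectation. For $\mu\in\Delta(\mathcal A)$, we write $\mu^{-i}$ for its marginal on the players other than $i$. Logarithms are natural unless marked.

We first fix a state $s$ and continuation values $v=(v^1,\dots,v^n)\in\mathcal V^n$.

**Definition 2.1 (Stage Equilibrium).** A distribution $\mu\in\Delta(\mathcal A)$ is a $\xi$-CCE of the stage game $(s,v)$ if
$$\mathcal T^i(v^i)(s,b,\mu^{-i})\le\mathcal T^i(v^i)(s,\mu)+\xi\qquad\text{for all } i \text{ and } b\in\mathcal A^i.$$

### 2.1 Algorithm: Noisy Smoothed Best-Response Dynamics

Given $\xi\in(0,1]$, set
$$K=\Big\lceil\frac{50H^2A\log A}{\xi^2}\Big\rceil,\qquad \tau=\sqrt{\frac{KA}{2\log A}},\qquad \Xi=|\mathcal S|^{K/8}.$$
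Let $\sigma_\tau(q)(b)\propto\exp(q(b)/\tau)$ be the softmax function.

> **Algorithm 1: Noisy Smoothed Best Response (player $i$, state $s$)**
>
> Start from $q_1^i=0$. For $k=1,\dots,K$:
> 1. Play $A_k^i\sim x_k^i:=\sigma_\tau(q_k^i)$ and observe $\mathcal R^i(s,A_k)$.
> 2. Toss a private fair coin $Z_k^i\in\{0,1\}$ and set $Y_k^i=\dfrac{\mathcal R^i(s,A_k)+4HZ_k^i}{1+4H}$.
> 3. Set $q_{k+1}^i(b)=q_k^i(b)-\mathbf 1_{\{b=A_k^i\}}(1-Y_k^i)/x_k^i(b)$ for all $b\in\mathcal A^i$.

This is the Exp3 rule of Auer et al. (2002), applied to a noisy immediate payoff. It uses neither $v$ nor the next state. The coin lets a player occasionally favor an action that is good only in the long run.

### 2.2 Finite-Sample Analysis

A *run* is the sequence $\omega=(A_k,Z_k)_{k\le K}$ of all actions and coins. Let $\mathbb P_s$ be its law and $\mu_\omega$ the empirical distribution of its joint actions.

**Theorem 2.2.** For every $s$ and $v\in\mathcal V^n$ there is a law $\mathbb P_s^v$ on runs, with density $\mathcal L_s^v$ relative to $\mathbb P_s$, such that:

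1. $\mu_s^v:=\mathbb E_s^v[\mu_\omega]$ is a $\xi$-CCE of the stage game $(s,v)$;
2. $\mathbb E_s[(\mathcal L_s^v)^2]\le\Xi$;
3. $\mu_s^v$ is continuous in $v$.

The proof is in Appendix A. We call $\mathbb P_s^v$ the *tilted* law. The constant $\Xi$ depends on neither $v$ nor $n$, so the same myopic dynamics cover the equilibria of all these stage games.

## 3 Learning in General-Sum Markov Games

A stationary policy $\pi$ assigns a distribution $\pi(s)\in\Delta(\mathcal A)$ to each state. Let $v_\pi^i$ be the discounted value of player $i$. Let $v^i_{*,\pi^{-i}}$ be its optimal value when the others play $\pi^{-i}$. As usual for a CCE, a deviating player does not see the correlating signal.

**Definition 3.1 (Stationary CCE).** The gap of $\pi$ is
$$\mathrm{Gap}(\pi)=\max_i\max_s\big(v^i_{*,\pi^{-i}}(s)-v^i_\pi(s)\big).$$
We call $\pi$ a stationary $\epsilon$-CCE if $\mathrm{Gap}(\pi)\le\epsilon$.

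A *sample* is one play at one state. It reveals to each player its own reward and the next state. In the *generative model*, any state can be sampled at any time.

Throughout, $\epsilon,\delta\in(0,1]$, $\xi=\epsilon/(8H)$ and $J=n(A+1)$.

### 3.1 Algorithms: Testing and Reweighting Myopic Play

**Algorithmic Ideas.** Both algorithms look for a certificate. We say that $v\in\mathcal V^n$ *$\eta$-certifies* $\pi$ if, for all $i$, $s$ and $b\in\mathcal A^i$,
$$\mathcal T^i(v^i)(s,\pi(s))\ge v^i(s)-\eta,\qquad \mathcal T^i(v^i)(s,b,\pi^{-i}(s))\le v^i(s)+\eta. \tag{1}$$
For a fixed $\pi$, these conditions separate across players and are linear in $v^i$. Each player can therefore check its own part.

For the first algorithm, set
$$\rho=\frac{\xi}{2Hn},\qquad M=\Big\lceil\frac{H^2}{2\xi^2}\log(4|\mathcal S|J)\Big\rceil,\qquad N_t=\Big\lceil\frac{8AH^2}{\rho\xi^2}\log\frac{2^{|\mathcal S|+4}|\mathcal S|Jt^2}{\delta}\Big\rceil.$$

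> **Algorithm 2: Propose and Test (player $i$)**
>
> For epochs $t=1,2,\dots$:
> 1. **Propose.** At each state, perform $M$ runs of Algorithm 1 and store your $MK$ actions in order.
> 2. **Test.** At each state, play $N_t$ rounds. In each round, a public signal selects one of the $MK$ positions uniformly. With probability $1-\rho$, use the option *follow* and play the action stored at that position. Otherwise, choose an option $b\in\mathcal A^i$ uniformly and play $b$.
> 3. **Estimate.** Let $\hat{\mathcal T}^i(v^i)(s,o)$ be the average of $\mathcal R^i+\gamma v^i(S')$ over the test rounds at $s$ in which you used option $o$.
> 4. **Object,** unless you used every option at every state and some $v^i\in\mathcal V$ satisfies, for all $s$ and $b$,
> $$\hat{\mathcal T}^i(v^i)(s,\text{follow})\ge v^i(s)-3\xi,\qquad \hat{\mathcal T}^i(v^i)(s,b)\le v^i(s)+3\xi.$$
> 5. If nobody objects, stop. The output $\pi_t(s)$ is uniform over the $MK$ joint actions stored at $s$.

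**Algorithm Details.** No player sees another player's actions or rewards. The public signal is the correlating device of the CCE. The only communication is one bit per epoch, which says whether anyone objected. Step 4 is a linear program with $|\mathcal S|$ variables.

The second algorithm lets a coordinator choose weights, separately at each state. Set
$$M_0=\Big\lceil\frac{16JH^2\Xi}{\xi^2}\Big\rceil,\qquad M'=M_0\Big\lceil\log_2\frac{2|\mathcal S|}{\delta}\Big\rceil,\qquad N'=\Big\lceil\frac{H^2}{2\xi^2}\log\frac{2^{|\mathcal S|+2}|\mathcal S|M'KJ}{\delta}\Big\rceil.$$

> **Algorithm 3: Record and Reweight**
>
> 1. At each state, perform $M'$ runs of Algorithm 1 and record the joint actions.
> 2. Sample $N'$ times each recorded joint action, and each joint action that differs from it in one coordinate. Let $\hat{\mathcal T}$ be the resulting empirical version of $\mathcal T$.
> 3. Return any $\pi$ that is supported on the recorded joint actions and is $3\xi$-certified by some $v\in\mathcal V^n$, with $\hat{\mathcal T}$ in place of $\mathcal T$. If there is none, return any policy.

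### 3.2 Finite-Sample Analysis

**Theorem 3.2 (Payoff-Based Dynamics).** Suppose that all players follow Algorithm 2 in the generative model. With probability at least $1-\delta$, they stop at a stationary $\epsilon$-CCE within $\lceil4\,\Xi^{|\mathcal S|M}\log(2/\delta)\rceil$ epochs, and use at most
$$(nA|\mathcal S|)^{\mathcal O(|\mathcal S|\log|\mathcal S|\cdot H^8A\log A/\epsilon^4)}\log^2(2/\delta)$$
samples.

With $|\mathcal S|$, $A$, $\gamma$ and $\epsilon$ fixed, both the number of samples and the computation are polynomial in $n$. No analogous statement holds for Nash equilibria, even with one state.

The generative model can be dropped under a reachability condition implied by the assumption of Chen et al. (2023).

**Corollary 3.3 (Single Trajectory).** Suppose that some stationary policy induces an irreducible chain. Let $D<\infty$ be the largest expected hitting time of a state under uniformly random play. Then Algorithm 2 can be run along one trajectory, with the same guarantees on accuracy and on the number of epochs. The expected length of epoch $t$ is at most $(D+1)|\mathcal S|(MK+N_t)$.

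We next remove the exponential dependence on $|\mathcal S|$.

**Theorem 3.4 (Upper Bound).** With probability at least $1-\delta$, Algorithm 3 returns a stationary $\epsilon$-CCE. It uses at most
$$n^2\log(2n)\,\log^2(2/\delta)\;|\mathcal S|^{\mathcal O(H^4A\log A/\epsilon^2)}$$
samples.

We make no claim about the running time of its last step. The task is PPAD-hard at constant accuracy even with two players (Daskalakis et al., 2023).

**Theorem 3.5 (Lower Bound).** For every $\gamma\in(0,1)$ there is $c>0$ with the following property. Consider an algorithm that takes at most $N$ samples from a generative model, chooses all actions and sees all rewards. Suppose it returns a stationary $\epsilon$-CCE with probability at least $2/3$ in every game with $n$ players, two actions per player, $|\mathcal S|$ states and discount factor $\gamma$.

1. If $|\mathcal S|=6$, $n\ge1/c$ and $\epsilon\le c/n$, then $N\ge2^{cn}$.
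2. If $\epsilon\le c$, $|\mathcal S|\ge\epsilon^{-4}$ and $n\ge\epsilon^{-2}\log_2|\mathcal S|\,\log_2\log_2|\mathcal S|$, then $N\ge|\mathcal S|^{c/\epsilon^2}$.

Both statements hold even if $p$ is known and $p(s'\mid s,a)\ge1/(2|\mathcal S|)$ for all $s,a,s'$.

The theorem applies to every payoff-based dynamics, since these can be simulated with a generative model. It also applies to stationary Nash and correlated equilibria, which are CCE. Together, Theorems 3.4 and 3.5 give our main conclusion.

**Corollary 3.6 (Sample Complexity).** Fix $\gamma$ and $A\ge2$. In the range of Theorem 3.5(2), and for $n\le|\mathcal S|^{1/\epsilon^2}$, the sample complexity of learning a stationary $\epsilon$-CCE with probability $2/3$ is $|\mathcal S|^{\Theta(1/\epsilon^2)}$.

## 4 Analyzing the Algorithms and Their Limits

This section states the main steps. Appendices B and C contain the proofs.

### 4.1 Self-Consistent Continuation Values

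**Lemma 4.1.** If some $v$ $\eta$-certifies $\pi$, then $\mathrm{Gap}(\pi)\le2H\eta$.

**Lemma 4.2.** There is $v_*\in\mathcal V^n$ that $\xi$-certifies the policy $\pi_*(s):=\mu_s^{v_*}$.

The players know neither $v_*$ nor $\pi_*$. For each $s$, let $\mathcal G_s$ consist of the functions
$$a\mapsto\mathcal T^i(v_*^i)(s,a)\qquad\text{and}\qquad a\mapsto\mathcal T^i(v_*^i)(s,b,a^{-i}),$$
over all $i$ and $b$. There are at most $J$ of them, and they take values in $[0,H]$.

Call $\mu\in\Delta(\mathcal A)$ *close at $s$* if $|g(\mu)-g(\pi_*(s))|\le\xi$ for all $g\in\mathcal G_s$. By (1), a policy that is close at every state is $2\xi$-certified by $v_*$.

### 4.2 From Tilted Runs to Actual Runs

Theorem 2.2(2) transfers closeness from the tilted law to the law that the players actually follow.

**Lemma 4.3.** In each epoch of Algorithm 2, the proposal $\pi_t$ is close at every state with probability at least $\frac14\Xi^{-|\mathcal S|M}$.

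**Lemma 4.4.** Fix $s$ and perform $M_0$ independent runs there. With probability at least $1/2$, some distribution on the recorded joint actions is close at $s$.

In Lemma 4.3, all states must succeed in the same epoch. In Lemma 4.4, each state is treated separately. This is the source of the difference between Theorems 3.2 and 3.4.

### 4.3 Encoding a Fixed Point in a Small State Space

On $\mathbb R^d$, let $\|y\|^2=\frac1d\sum_\alpha y_\alpha^2$. The only hardness result we import is the following.

**Fact 4.5 (Rubinstein, 2016; see also Babichenko and Rubinstein, 2017).** There are constants $C_f\ge1$, $\epsilon_0\in(0,1)$ and $c_0>0$ such that the following holds for all large $d$. Suppose a randomized algorithm, for every $C_f$-Lipschitz map $f:[0,1]^d\to[0,1]^d$, finds with probability at least $2/3$ a point $y$ with $\|f(y)-y\|\le\epsilon_0$. Then it evaluates $f$ at least $2^{c_0d}$ times in the worst case.

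Fix a power of two $Q\ge27C_f^2/\epsilon_0^2$, and put $\lambda=1/(16Q)$ and $c_\gamma=2\gamma\lambda^3/Q$.

**Proposition 4.6.** Let $G=2^L\ge2$, $m$ and $\nu$ be powers of two with $d:=Gm\nu/Q\ge1$. For every $C_f$-Lipschitz $f:[0,1]^d\to[0,1]^d$, there is a game with two actions per player such that:

1. It has $(L+1)Gm\nu$ players and at most $m4^G$ states. It has exactly six states if $G=2$ and $m=1$.
2. Its transitions do not depend on $f$, and they give every state probability at least $1/(2|\mathcal S|)$.
3. A sample can be simulated with at most one evaluation of $f$.
4. If $\epsilon\le c_\gamma/(\nu\sqrt m)$, every stationary $\epsilon$-CCE determines, without evaluating $f$, a point $\hat y$ with $\|f(\hat y)-\hat y\|\le\epsilon_0$.

The game can be padded with further states and players without affecting properties 2–4.

## 5 Conclusion

For fixed $A$ and $\gamma$, and with enough players and states, learning a stationary CCE takes $|\mathcal S|^{\Theta(1/\epsilon^2)}$ samples up to a polynomial factor in $n$. The exponent counts how many players can have an influence of size $\epsilon$ on the next state. The data needed to attain this bound can be generated by myopic independent learners.

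Several questions remain. We have not determined the best dependence of the exponent on $A$ and $\gamma$. With a constant number of states, our bounds leave a gap between $2^{\Omega(1/\epsilon)}$ and $2^{\mathcal O(1/\epsilon^2)}$. Finally, Algorithm 2 needs a public objection bit, and its guarantee concerns the policy at which it stops. We do not know whether polynomial dependence on $n$ is possible without that bit.

# Appendices

## A Proof of Theorem 2.2

### A.1 The Tilted Law

Fix $s$ and $v$. Let $x_k$ be the product of the distributions $x_k^i$, and define
$$P_k=p(\cdot\mid s,x_k),\qquad P_k^{i,b}=p(\cdot\mid s,b,x_k^{-i}),\qquad u_k^i(b)=\frac{\gamma}{4H}\langle P_k^{i,b}-P_k,\,v^i\rangle.$$
These quantities are determined by the first $k-1$ rounds. Since $v^i\in[0,H]^{\mathcal S}$,
$$|u_k^i(b)|\le\tfrac14\|P_k^{i,b}-P_k\|_{\mathrm{TV}}\le\tfrac14. \tag{2}$$

Let $\mathbb P_s^v$ be the law of Algorithm 1 with one change. Given the past and $A_k$, the coins $Z_k^i$ are independent, and $Z_k^i=1$ with probability $\frac12+u_k^i(A_k^i)$. The density is
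$$\mathcal L_s^v=\prod_{k=1}^K\mathcal L_k,\qquad \mathcal L_k=\prod_{i=1}^n\Big(1+2u_k^i(A_k^i)(2Z_k^i-1)\Big).$$
There are finitely many runs, and for each of them this density is a polynomial in $v$. This proves part (3).

### A.2 The Equilibrium Property

Fix $i$ and $b$. Write $\hat\ell_k=q_k^i-q_{k+1}^i\ge0$. The standard exponential-weights inequality gives, on every run,
$$\sum_k\langle x_k^i,\hat\ell_k\rangle-\sum_k\hat\ell_k(b)\le\tau\log A+\frac1{2\tau}\sum_k\sum_{b'}x_k^i(b')\hat\ell_k(b')^2. \tag{3}$$
It follows by applying $e^{-z}\le1-z+z^2/2$ to the increments of $\log\sum_{b'}e^{q_k^i(b')/\tau}$.

Under $\mathbb P_s^v$, the conditional mean of $\hat\ell_k(b')$ given the past is $1-\mathbb E_s^v[Y_k^i\mid\text{past},A_k^i=b']$. By the choice of $u_k^i$,
$$(1+4H)\,\mathbb E_s^v[Y_k^i\mid\text{past},A_k^i=b']=\mathcal T^i(v^i)(s,b',x_k^{-i})+2H-\gamma\langle P_k,v^i\rangle.$$
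The last two terms do not depend on $b'$.

Since $Y_k^i\in[0,1]$, each inner sum on the right of (3) has expectation at most $A$. Taking expectations in (3) therefore gives
$$\frac1K\,\mathbb E_s^v\sum_k\Big[\mathcal T^i(v^i)(s,b,x_k^{-i})-\mathcal T^i(v^i)(s,x_k)\Big]\le(1+4H)\sqrt{\frac{2A\log A}{K}}\le\xi.$$
We have $\mu_s^v=\frac1K\sum_k\mathbb E_s^v[x_k]$. So the left side equals $\mathcal T^i(v^i)(s,b,(\mu_s^v)^{-i})-\mathcal T^i(v^i)(s,\mu_s^v)$, which proves part (1).

### A.3 The Second Moment

Condition on the first $k-1$ rounds, and let $S'\sim p(\cdot\mid s,A_k)$. The actions $A_k^i$ are independent, so their mutual informations with $S'$ satisfy
$$\sum_iI(A_k^i;S')\le\sum_iI(A_k^i;S'\mid A_k^1,\dots,A_k^{i-1})=I(A_k;S')\le\log|\mathcal S|.$$
Moreover, $I(A_k^i;S')=\sum_bx_k^i(b)\,\mathrm{KL}(P_k^{i,b}\,\|\,P_k)$. By Pinsker's inequality,
$$\sum_i\sum_bx_k^i(b)\,\|P_k^{i,b}-P_k\|_{\mathrm{TV}}^2\le\tfrac12\log|\mathcal S|. \tag{4}$$

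Under $\mathbb P_s$, the pairs $(A_k^i,Z_k^i)$ are independent given the past, and the coins are fair. Using (2) and (4),
$$\mathbb E_s[\mathcal L_k^2\mid\text{past}]=\prod_i\Big(1+4\sum_bx_k^i(b)u_k^i(b)^2\Big)\le\exp\big(\tfrac18\log|\mathcal S|\big).$$
Applying this bound for $k=K,K-1,\dots,1$ gives $\mathbb E_s[(\mathcal L_s^v)^2]\le|\mathcal S|^{K/8}$. This proves part (2). ∎

## B Proofs of the Upper Bounds

### B.1 Proofs of the Supporting Lemmas

**Proof of Lemma 4.1.** Consider the two maps on $\mathbb R^{\mathcal S}$
$$w\mapsto\mathcal T^i(w)(\cdot,\pi(\cdot))\qquad\text{and}\qquad w\mapsto\max_b\mathcal T^i(w)(\cdot,b,\pi^{-i}(\cdot)).$$
Both are monotone, and adding a constant to $w$ adds $\gamma$ times that constant to the image. Their fixed points are $v_\pi^i$ and $v^i_{*,\pi^{-i}}$. Iterating them from $v^i$ and using (1) gives $v_\pi^i\ge v^i-H\eta$ and $v^i_{*,\pi^{-i}}\le v^i+H\eta$. ∎

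**Proof of Lemma 4.2.** Define $\Gamma:\mathcal V^n\to\mathcal V^n$ by $\Gamma(v)^i(s)=\mathcal T^i(v^i)(s,\mu_s^v)$. By Theorem 2.2(3), $\Gamma$ is continuous, so Brouwer's theorem gives a fixed point $v_*$. The first inequality in (1) holds because $\mathcal T^i(v_*^i)(s,\pi_*(s))=v_*^i(s)$. The second then follows from Theorem 2.2(1). ∎

**Proof of Lemma 4.3.** Let $E$ be the event that $\pi_t$ is close at every state.

Suppose first that all $|\mathcal S|M$ runs are drawn independently from the tilted laws $\mathbb P_s^{v_*}$. For $g\in\mathcal G_s$, the number $g(\pi_t(s))$ is then an average of $M$ independent variables in $[0,H]$ with mean $g(\pi_*(s))$. By Hoeffding's inequality, $E$ fails with probability at most
$$2|\mathcal S|J\,e^{-2M\xi^2/H^2}\le\tfrac12.$$

Now let $\mathcal L$ be the product of the $|\mathcal S|M$ densities. Under the actual law, Cauchy–Schwarz and Theorem 2.2(2) give
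$$\tfrac14\le\big(\mathbb E[\mathcal L\mathbf 1_E]\big)^2\le\Xi^{|\mathcal S|M}\,\mathbb P(E).\qquad∎$$

**Proof of Lemma 4.4.** Let $\omega_1,\dots,\omega_{M_0}$ be the runs, and let $W_r=\mathcal L_s^{v_*}(\omega_r)$. For $g\in\mathcal G_s$, put
$$U=\frac1{M_0}\sum_rW_r,\qquad U_g=\frac1{M_0}\sum_rW_r\big(g(\mu_{\omega_r})-g(\pi_*(s))\big).$$
Then $\mathbb E U=1$ and $\mathbb E U_g=0$. By Theorem 2.2(2), $\mathrm{Var}(U)\le\Xi/M_0$ and $\mathrm{Var}(U_g)\le H^2\Xi/M_0$.

By Chebyshev's inequality, $U\ge\frac12$ and all $|U_g|\le\xi/2$, except with probability
$$\frac{4\Xi}{M_0}+\frac{4JH^2\Xi}{M_0\xi^2}\le\frac12.$$
On that event, the distribution $\mu=\sum_rW_r\mu_{\omega_r}/\sum_rW_r$ satisfies $|g(\mu)-g(\pi_*(s))|=|U_g|/U\le\xi$. ∎

### B.2 Proof of Theorem 3.2

Imagine that the epochs continue after stopping. Call epoch $t$ *accurate* if every option is used at every state and, for all $i$, $s$, $b$ and $v^i\in\mathcal V$,
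$$|\hat{\mathcal T}^i(v^i)(s,\text{follow})-\mathcal T^i(v^i)(s,\pi_t(s))|\le\xi,\qquad |\hat{\mathcal T}^i(v^i)(s,b)-\mathcal T^i(v^i)(s,b,\pi_t^{-i}(s))|\le\xi.$$

**Step 1: All epochs are accurate with high probability.** Condition on the proposal, and fix a player, a state and an option. Let $N_t'=N_t\rho/(2A)$.

Each round uses the option with probability at least $\rho/A$. By Chernoff's bound, it is used at least $N_t'$ times, except with probability $e^{-N_t'/4}$.

Given the player's own choices of options, its observations under this option are i.i.d. Some other player departs from *follow* with probability at most $n\rho$. So the mean of $\mathcal R^i+\gamma v^i(S')$ is within $Hn\rho=\xi/2$ of its target.

The sampling error is affine in $v^i$, so its absolute value is largest at one of the $2^{|\mathcal S|}$ vertices of $\mathcal V$. By Hoeffding's inequality, it exceeds $\xi/2$ with probability at most $2^{|\mathcal S|+1}e^{-N_t'\xi^2/(2H^2)}$.

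There are at most $|\mathcal S|J$ triples of a player, a state and an option. Hence epoch $t$ is inaccurate with probability at most
$$|\mathcal S|J\,2^{|\mathcal S|+2}e^{-N_t'\xi^2/(4H^2)}\le\frac{\delta}{4t^2}.$$
So all epochs are accurate with probability at least $1-\delta/2$.

**Step 2: Correctness.** If nobody objects in an accurate epoch, the players' vectors $v^i$ together $4\xi$-certify $\pi_t$. Lemma 4.1 gives $\mathrm{Gap}(\pi_t)\le8H\xi=\epsilon$.

**Step 3: Termination.** If $\pi_t$ is close at every state, then $v_*$ $2\xi$-certifies it. In an accurate epoch, nobody then objects.

The proposals are independent. By Lemma 4.3, one of the first $t_*=\lceil4\Xi^{|\mathcal S|M}\log(2/\delta)\rceil$ proposals is close at every state, except with probability $\delta/2$.

These epochs use at most $t_*|\mathcal S|(MK+N_{t_*})$ samples. Substituting
$$K=\mathcal O(H^4A\log A/\epsilon^2),\qquad M=\mathcal O(H^4\log(nA|\mathcal S|)/\epsilon^2)$$
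gives the stated bound. ∎

### B.3 Proof of Corollary 3.3

Uniform play gives positive probability to every joint action. It therefore induces an irreducible chain, and $D<\infty$.

In each phase, every state has a quota of rounds. When the current state has an unfilled quota, the players perform its next round. Otherwise they play uniformly at random. All players can track the quotas, since states are public.

Draw the randomness for each state's rounds in advance. The trajectory then affects only the order in which the rounds are read, so the data have the same law as in the generative model.

Between two rounds, the state moves as under uniform play. It reaches a state with an unfilled quota in expected time at most $D$. Each round therefore costs at most $D+1$ steps in expectation. ∎

### B.4 Proof of Theorem 3.4

Split the $M'$ runs at each state into $\lceil\log_2(2|\mathcal S|/\delta)\rceil$ batches of size $M_0$. By Lemma 4.4, with probability at least $1-\delta/2$, every state has a successful batch. In that case, some policy on the recorded joint actions is $2\xi$-certified by $v_*$.

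Step 2 of Algorithm 3 samples at most $|\mathcal S|M'KJ$ state-action pairs. Apply Hoeffding's inequality to each pair and each vertex of $\mathcal V$. With probability at least $1-\delta/2$, we get $|\hat{\mathcal T}^i(v^i)-\mathcal T^i(v^i)|\le\xi$ on all these pairs, for all $i$ and all $v^i\in\mathcal V$.

On both events, step 3 is feasible, and its output is $4\xi$-certified in the true game. By Lemma 4.1, its gap is at most $\epsilon$.

The number of samples is at most $|\mathcal S|M'K(1+JN')$. Since $|\mathcal S|\ge2$, every factor polynomial in $|\mathcal S|$, $A$, $H$ and $1/\epsilon$ is absorbed into $|\mathcal S|^{\mathcal O(K)}$. This gives the stated bound. ∎

## C Proof of the Lower Bound

### C.1 The Game in Proposition 4.6

**Wires.** A *wire* is a pair $w=(\alpha,k)\in[d]\times[Q]$. It is meant to report whether coordinate $\alpha$ exceeds the threshold $\vartheta_k=(k-\frac12)/Q$.

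Split the $Gm\nu$ wires into $G$ groups, and split each group into $m$ columns of $\nu$ wires. Write $g(w)\in[G]$ and $c(w)\in[m]$ for the group and column of $w$. Let $\mathsf W\in\{\pm1\}^{m\times m}$ be a Hadamard matrix, so that $\mathsf W^\top\mathsf W=mI$.

**Players.** There is a player $(\ell,w)$ for each level $\ell\in\{0,\dots,L\}$ and each wire $w$. Its action is $a_{\ell,w}\in\{\pm1\}$. The players of level $L$ encode a point $z(a)\in[0,1]^d$ by
$$z(a)_\alpha=\frac1Q\,\#\{k:a_{L,(\alpha,k)}=1\}.$$

**States.** A state is a tuple $(\ell,B,j,\zeta)$. Here $B\subseteq[G]$ is a dyadic interval of $2^\ell$ groups, $j\in[m]$, and $\zeta\in\{\pm1\}^B$. At level $L$ we have $B=[G]$, and we keep only the two constant sign vectors. These $2m$ states are the *top states*.

A level $\ell<L$ has $m2^{L-\ell}2^{2^\ell}\le m2^G$ states. So there are at most $m4^G$ states in total. When $G=2$ and $m=1$, there are $4+2=6$.

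At the state $(\ell,B,j,\zeta)$, the players $(\ell,w)$ with $g(w)\in B$ are *active*. The actions of all other players have no effect.

**Rewards.** Each reward equals $\frac12(1+\text{payment})$. At the state $(\ell,B,j,\zeta)$, for each wire $w=(\alpha,k)$ with $g(w)\in B$, the player $(\ell+1,w)$ is paid
$$\zeta_{g(w)}\,\mathsf W_{j,c(w)}\,\phi_{\ell,w}(a),\qquad
\phi_{\ell,w}(a)=\begin{cases}a_{\ell,w},&\ell<L,\\ f_\alpha(z(a))-\vartheta_k,&\ell=L.\end{cases}$$
Here level $L+1$ means level $0$. All other payments are zero. Payments lie in $[-1,1]$, and no player's payment depends on its own action.

**Transitions.** With probability $1-\lambda$, the next state is uniform on $\mathcal S$. Otherwise, draw $j'$ uniformly from $[m]$, and for $g\in B$ define
$$h_{g,j'}(a)=\frac1{\nu\sqrt m}\sum_{w:\,g(w)=g}\mathsf W_{j',c(w)}\,a_{\ell,w}.$$
Draw independent signs $\zeta'_g$ with means $\psi(\lambda h_{g,j'}(a))$, where $\psi$ clips to $[-1,1]$. Then move as follows.

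- If $\ell\ge1$, choose one of the two halves $B'$ of $B$ uniformly. Move to $(\ell-1,B',j',\zeta'|_{B'})$.
- If $\ell=0$, so that $B=\{g\}$, move to the top state with index $j'$ and constant sign $\zeta'_g$.

Padding states make no payments, have no active players, and lead to a uniform state. Padding players are never active or paid.

Properties 1–3 of the proposition are immediate. We also record a consequence of the orthogonality of $\mathsf W$. If $\bar a_c\in[-1,1]$ is the average action in column $c$ of group $g$, then
$$\frac1m\sum_{j'}h_{g,j'}(a)^2=\frac1m\sum_c\bar a_c^2\le1. \tag{5}$$

### C.2 The Incentive of an Active Player

From now on, values are computed with payments rather than rewards. A stationary $\epsilon$-CCE $\pi$ then has gap at most $2\epsilon$.

Fix a player $(\ell,w)$, and let $v$ be its value under $\pi$. Its *source states* are the states at which it is paid. They lie at level $\ell-1$, or at level $L$ if $\ell=0$. At a source state $s'$, let $\bar\phi(s')\in[-1,1]$ be the expectation under $\pi(s')$ of the function $\phi$ in its payment.

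Put $\theta=\lambda/(\nu\sqrt m)$. Let $\beta=1$ if $\ell=0$, and $\beta=\frac12$ otherwise.

**Lemma C.1.** Fix a state $s$ at which the player is active, and fix the other players' actions. Switching its action from $-1$ to $+1$ changes $\mathcal T(v)(s,\cdot)$ by
$$2\gamma\lambda\beta\theta\,(\Phi+e),\qquad |e|\le4\lambda,$$
where $\Phi$ is a convex combination of the values of $\bar\phi$ at its source states. If $\ell=0$, then $\Phi$ is the uniform average over all top states.

*Proof.* Let $r(s')$ be the player's expected payment at $s'$. Any two transition distributions share the uniform component of mass $1-\lambda$. Hence $\mathrm{span}(v)\le2+\lambda\,\mathrm{span}(v)$, where $\mathrm{span}(v)=\max v-\min v$. So $\mathrm{span}(v)\le4$, and for all states $s',s''$,
$$\big|v(s')-v(s'')-\big(r(s')-r(s'')\big)\big|\le4\lambda. \tag{6}$$

Write $g=g(w)$ and $c=c(w)$. The switch affects only the law of $\zeta'_g$. Given $j'$, it changes $\lambda h_{g,j'}$ by $2\theta\mathsf W_{j',c}$. It therefore changes the probability of $\zeta'_g=1$ by $\theta\mathsf W_{j',c}\chi_{j'}$, for some $\chi_{j'}\in[0,1]$.

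We have $\chi_{j'}=1$ unless clipping occurs before or after the switch. By (5) and Markov's inequality, clipping occurs for at most a $2\lambda^2$ fraction of the indices $j'$.

The sign $\zeta'_g$ is recorded in the next state with probability $\lambda\beta$. So the change in $\mathcal T(v)$ equals
$$\gamma\lambda\beta\theta\;\mathbb E\big[\mathsf W_{j',c}\,\chi_{j'}\,(v(s_+)-v(s_-))\big].$$
Here $s_\pm$ are the two source states that differ only in having $\zeta'_g=\pm1$, or in their constant sign if $\ell=0$. The expectation is over $j'$ and the other recorded signs.

Now $r(s_\pm)=\pm\mathsf W_{j',c}\,\bar\phi(s_\pm)$. By (6), $\mathsf W_{j',c}(v(s_+)-v(s_-))$ is within $4\lambda$ of $\bar\phi(s_+)+\bar\phi(s_-)$.

Set $\Phi=\frac12\mathbb E[\bar\phi(s_+)+\bar\phi(s_-)]$. The error $e$ is then at most $2\lambda+2\lambda^2\le4\lambda$ in absolute value. When $\ell=0$, there are no other signs, so $\Phi$ is the uniform average over the top states. ∎

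### C.3 Propagating the Bits Through the Levels

Define
$$y=\frac1{2m}\sum_{s\text{ top}}\mathbb E_{a\sim\pi(s)}f(z(a))\in[0,1]^d.$$
Call a wire $w=(\alpha,k)$ *decided* if $|y_\alpha-\vartheta_k|\ge8\lambda=1/(2Q)$. In that case, let $e_w$ be the sign of $y_\alpha-\vartheta_k$. For each $\alpha$, at most one wire is undecided.

**Lemma C.2.** Suppose that $\epsilon\le c_\gamma/(\nu\sqrt m)$. For every decided wire $w$, every level $\ell$, and every state $s$ at which $(\ell,w)$ is active,
$$\mathbb P_{a\sim\pi(s)}(a_{\ell,w}\ne e_w)\le1/Q.$$

*Proof.* We use induction on $\ell$. We first check that $e_w\Phi\ge8\lambda$ in Lemma C.1, at every active state and for all actions of the others.

- For $\ell=0$, we have $\Phi=y_\alpha-\vartheta_k$, and the wire is decided.
- For $\ell\ge1$, the player $(\ell-1,w)$ is active at every source state. By induction, $e_w\bar\phi\ge1-2/Q\ge8\lambda$ at each of them.

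By Lemma C.1, the action $e_w$ is therefore better than $-e_w$ by at least $4\gamma\lambda^2\theta$ at every active state. At all other states, the player's action has no effect.

Let the player deviate to always playing $e_w$. Let $v'$ be its value and $P'$ the resulting transition matrix. Let $\Delta(s)$ be the one-step gain of this deviation at $s$, measured with $v$. Then $\Delta\ge0$ everywhere. At active states,
$$\Delta(s)\ge4\gamma\lambda^2\theta\,\mathbb P_{\pi(s)}(a_{\ell,w}\ne e_w).$$

Since $v'-v=\sum_{t\ge0}(\gamma P')^t\Delta\ge\Delta$, the equilibrium condition gives $\Delta(s)\le2\epsilon$. Hence
$$\mathbb P_{\pi(s)}(a_{\ell,w}\ne e_w)\le\frac{\epsilon\,\nu\sqrt m}{2\gamma\lambda^3}\le\frac1Q.\qquad∎$$

**Proof of Proposition 4.6(4).** Fix a top state $s$, at which all players of level $L$ are active.

The fraction of thresholds below $y_\alpha$ is within $1/(2Q)$ of $y_\alpha$. The undecided wire changes $z(a)_\alpha$ by at most $1/Q$. By Lemma C.2, the decided wires contribute an expected error of at most $1/Q$. So $\mathbb E_{\pi(s)}|z(a)_\alpha-y_\alpha|\le3/Q$ for every $\alpha$. All coordinates lie in $[0,1]$, and therefore
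$$\mathbb E_{\pi(s)}\|z(a)-y\|^2\le3/Q\qquad\text{at every top state } s. \tag{7}$$

By the definition of $y$, Jensen's inequality and the Lipschitz property,
$$\|y-f(y)\|\le C_f\sqrt{3/Q}.$$
Let $\hat y=\mathbb E_{\pi(s)}z(a)$ for any one top state $s$. This point is computed from $\pi$ alone. By (7), $\|\hat y-y\|\le\sqrt{3/Q}$. Hence
$$\|f(\hat y)-\hat y\|\le(2C_f+1)\sqrt{3/Q}\le\epsilon_0.\qquad∎$$

### C.4 Proof of Theorem 3.5

By Proposition 4.6, an algorithm that uses $N$ samples solves the problem in Fact 4.5 with at most $N$ evaluations. Thus $N\ge2^{c_0d}$ whenever the game fits the given parameters, $d$ is large, and $\epsilon\le c_\gamma/(\nu\sqrt m)$. It remains to choose $G$, $m$ and $\nu$.

**Part (1).** Take $G=2$ and $m=1$, and let $\nu$ be the largest power of two with $4\nu\le n$. The game has six states and at most $n$ players. Its dimension is $d=2\nu/Q\ge n/(4Q)$. The accuracy condition holds when $\epsilon\le4c_\gamma/n$. So $N\ge2^{c_0n/(4Q)}$ for large $n$.

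**Part (2).** Take $\nu=1$. Let $m$ be the largest power of two at most $c_\gamma^2/\epsilon^2$. Let $G$ be the largest power of two at most $\frac14\log_2|\mathcal S|$. For small $\epsilon$, both are defined and $G\ge2$.

The accuracy condition holds by the choice of $m$. Since $m\le\epsilon^{-2}\le\sqrt{|\mathcal S|}$ and $4^G\le\sqrt{|\mathcal S|}$, the game has at most $|\mathcal S|$ states. The number of players is
$$(L+1)Gm\le\epsilon^{-2}\log_2|\mathcal S|\,\log_2\log_2|\mathcal S|\le n.$$
Finally,
$$d=\frac{Gm}{Q}\ge\frac{c_\gamma^2\log_2|\mathcal S|}{16Q\,\epsilon^2},$$
which is large when $\epsilon$ is small. Therefore $N\ge|\mathcal S|^{c_0c_\gamma^2/(16Q\epsilon^2)}$.

In both parts, we pad the game to the exact numbers of states and players, and take $c$ small enough. ∎
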